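# Duality on the derived category of admissible locally analytic representations

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

This paper answers a question of Schneider and Teitelbaum. Let $G$ be a locally analytic group over a finite extension $L$ of $\mathbb Q_p$, and let $K\supseteq L$ be a complete discretely valued field. By [ST1], the category $\mathrm{Rep}^a_K(G)$ of admissible locally analytic representations is anti-equivalent to the category of coadmissible modules over the distribution algebra $D(G,K)$. In [ST2] Schneider and Teitelbaum define a functor $\mathbb D$ on complexes of arbitrary $D(G,K)$-modules with bounded and coadmissible cohomology. Their main theorem says that, for $L=\mathbb Q_p$, this functor is an anti-involution which extends the smooth contragredient up to a shift. At the end of §4 they ask whether $\mathbb D$ is induced by a functor on $D^b(\mathrm{Rep}^a_K(G))$.

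Schmidt [Sch] removed the hypothesis $L=\mathbb Q_p$ from their theorem. Rodrigues Jacinto and Rodríguez Camargo [RR] answered a variant of the question: they realize $\mathbb D$, for compact groups, as a contragredient on the much larger derived category of solid locally analytic representations. The appendix of [LSW] extends this comparison to noncompact groups. These constructions produce complexes with admissible cohomology, whereas the original question asks for complexes with admissible terms. We prove two results, both for every $p$ and every $L$.

– The answer is negative in general, even for connected reductive groups (Theorem 2.4). Let $G$ be the multiplicative group of a noncommutative central division algebra over $L$, or any connected reductive group with noncompact center and an anisotropic simple factor. Then $G$ has an admissible representation whose dual is not represented by any complex of admissible representations.

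– The answer is positive for $SL_2(L)$ and $PGL_2(L)$ (Theorem 6.6). For these groups $\mathbb D$ lifts to an anti-involution of $D^b(\mathrm{Rep}^a_K(G))$ which is compatible with the smooth contragredient.

We do not decide the question for $GL_n(L)$ with $n\ge2$, nor for $SL_n(L)$ with $n\geq 3$.

Both results turn on the fact that coadmissible modules need not be finitely generated. Section 1 fixes notation, and Section 2 contains the counterexample. In Sections 3 and 4 we show that for $SL_2(L)$ every coadmissible module has a $G$-stable submodule which is finitely generated over a compact open subgroup and has a very special quotient. The main tool is Stafford's noncommutative Forster–Swan theorem. In Section 5 we cover finitely generated modules by free ones, by gluing along the tree. This idea comes from the mod $p$ theory of Paškūnas, Breuil–Paškūnas and Emerton–Paškūnas ([Pas], [BP], [EP]). In Section 6 we compare Ext-groups in low degrees, by effacement arguments as in [BBD] 3.1, and lift the duality.

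## 1. The problem

We fix fields $\mathbb Q_p\subseteq L\subseteq K\subseteq\mathbb C_p$ as above. Throughout, $G$ is the group of $L$-points of a connected reductive $L$-group of dimension $d$ with Lie algebra $\mathfrak g$. We write $D(G):=D(G,K)$, and $\mathcal C_G\subseteq\mathcal M_G$ for the categories of coadmissible and of all $D(G)$-modules. Left and right modules are identified through $g\mapsto g^{-1}$. We put $\mathcal T_G:=D^b_{\mathcal C_G}(\mathcal M_G)$ and let
$$\Phi:D^b(\mathcal C_G)\longrightarrow\mathcal T_G$$
be the natural functor. The twist $\mathfrak d_G$ of [ST2] is trivial for our groups, so $\mathbb D=R\mathrm{Hom}_{D(G)}(\,\cdot\,,\mathcal D_K(G))$. The question is whether $\mathbb D$ lifts along $\Phi$.

Let $H\subseteq G$ be a compact open subgroup and $A:=D(H,K)$. The codimension of $M\in\mathcal C_G$ is the least $j$ with $\mathrm{Ext}^j_A(M,A)\ne0$. We use the following results of [ST2] §§2–5. The hypothesis $L=\mathbb Q_p$ enters there only through Auslander regularity, which [Sch] proves in general.

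(D1) $\mathbb D$ is an anti-involution of $\mathcal T_G$. For an admissible smooth representation $V$ with smooth dual $\widetilde V$ one has naturally $\mathbb D(V^*)\cong\widetilde V^*[-d]$.

(D2) For $M\in\mathcal C_G$ one has $h^j(\mathbb DM)=\mathrm{Ext}^j_A(M,A)$. This module has codimension $\ge j$ and vanishes for $j>d$. The modules of codimension $\ge j$ form a Serre subcategory of $\mathcal C_G$.

(D3) For $Z\in\mathcal T_G$, the module $h^j(\mathbb DZ)$ has a finite filtration whose graded pieces are subquotients of the modules $h^a(\mathbb D\,h^{a-j}(Z))$, $a\ge0$.

We abbreviate $M^\vee:=h^0(\mathbb DM)$.

Suppose that $H$ stabilizes an $o_K$-lattice $\mathcal L\subseteq\mathfrak g_K:=\mathfrak g\otimes_LK$. For large $n$ we have $[p^n\mathcal L,p^n\mathcal L]\subseteq p^{n+2}\mathcal L$. Let $U_n$ be obtained from $U(p^n\mathcal L)$ by completing $p$-adically and inverting $p$. The ordered monomials in a basis of $p^n\mathcal L$ form an orthonormal basis of $U_n$, and the reduction of $U_n$ is a commutative polynomial ring. Thus $U_n$ is a noetherian domain of Krull dimension $\le d+1$ whose ideals are closed. It is flat over $U(\mathfrak g_K)$ and over $U_{n+1}$ (cf. [AW] §6).

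The exponential series embeds the open normal subgroup $H_n:=\exp(\mathfrak g\cap p^{n+2}\mathcal L)$ of $H$ into $U_n^\times$. Identifying the two copies of $H_n$ in the skew group ring $U_n\rtimes H$ gives a crossed product
$$A_n=\bigoplus_{g\in H/H_n}\delta_gU_n .$$

**Lemma 1.1:** *i. $A=\varprojlim A_n$ is a two-sided Fréchet–Stein presentation;*

*ii. the map $A\to A_n$ is injective for large $n$.*

Proof: i. If $\mathfrak g$ has trivial center this is [Ard] §6.2 and Thm. 6.5.1. We recall why it holds in general. The algebra $A$ is the projective limit of the duals of the spaces of functions which are rigid analytic on the cosets of $H_m$. Let $\mathfrak x_1,\dots,\mathfrak x_d$ be a basis of $\log H_m$. By Taylor's formula in coordinates of the second kind, each coset contributes to this dual the series $\sum a_\alpha\mathfrak x^\alpha/\alpha!$ with bounded coefficients. Since $|p|^{|\alpha|}\le|\alpha!|\le1$, this projective system is cofinal with $(A_n)$. The transition maps have dense image. They are flat because $A_n$ is the direct factor of $U_n\otimes_{U_{n+1}}A_{n+1}$ obtained by averaging over $H_n/H_{n+1}$.

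ii. Write $H$ as a finite disjoint union of copies of $o_L^d$. The functions which are polynomial on each copy are dense in $C^{an}(H,K)$ by [Ami]. Hence the dual of the Gauss norm on these functions is a continuous norm on $A$. ∎

We fix $n_0\ge1$ so large that all this holds for $n\ge n_0$, and we only consider such *levels* $n$. For coadmissible $M$ put $M_n:=A_n\otimes_AM$. By [ST1] Lemma 8.4 and the crossed product structure,
$$\mathrm{Ext}^j_A(M,A)\otimes_AA_n=\mathrm{Ext}^j_{A_n}(M_n,A_n)\cong\mathrm{Ext}^j_{U_n}(M_n,U_n).\tag{1}$$
A product of coadmissible modules is coadmissible if only finitely many factors are nonzero at each level.

**Lemma 1.2:** *Let $M\in\mathcal C_G$, and suppose that $\mathbb DM$ is isomorphic in $D(\mathcal M_G)$ to a complex of coadmissible modules. Then there are $E\in\mathcal C_G$ and a map $E^\vee\to M$ in $\mathcal C_G$ whose cokernel has codimension $\ge1$.*

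Proof: After truncation the complex lies in degrees $0,\dots,d$. Let $E$ be its term of degree $0$ and $Z$ its part in degrees $\ge1$. Dualizing the triangle $Z\to\mathbb DM\to E$ gives an exact sequence $E^\vee\to M\to h^0(\mathbb DZ)$. The last term has codimension $\ge1$ by (D2) and (D3). ∎

## 2. A counterexample

In this section we assume that the center of $G$ is noncompact, and that the underlying algebraic group has an anisotropic almost simple factor. Let $G_1$ be the compact group of $L$-points of this factor and $\mathfrak g_1$ its Lie algebra. Until Theorem 2.4 we also assume that $K$ splits $\mathfrak g_1$.

Choose $c\ne0$ in the center of $\mathfrak g$. Choose a basis $x,y,x'$ of a root $\mathfrak{sl}_2$ in $\mathfrak g_{1,K}$ with $[y,x]=x$ and $[y,x']=-x'$. Let $\Omega$ be the Casimir element of $\mathfrak g_1$. After rescaling $\Omega$ and $x'$ we can complete $c,x,y,x'$ to a basis of $\mathfrak g_K$ in which the symbol of $\Omega$ is
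$$q=y^2+xx'+q',$$
with $q'$ an integral quadratic form in the remaining basis vectors. The reduction of $q$ is irreducible. Let $\mathcal L$ be the lattice spanned by this basis. We put
$$s_n:=1-p^nc,\qquad t_n:=p^{2n}\Omega,\qquad f_n:=s_n+t_nx,\qquad y_\chi:=y-\chi\quad(\chi\in\mathbb Z_p).$$
The elements $s_n,t_n$ are central in $D(G)$, and $f_n\to1$ in $A$. Enlarging $n_0$, we may assume that $t_n\in U_n$ reduces to $q$.

In the next two lemmas we fix $n$ and drop it from the notation. Put $R:=U_n$, $\mathfrak m:=sR+tR$ and $B:=R/\mathfrak m$. The reductions of $s,t$ form a regular sequence and generate a prime ideal. Hence $s,t$ is a regular sequence in $R$, the ring $B$ is a domain in which $x\neq0$, and $\mathrm{gr}_{\mathfrak m}R=B[S,T]$. Let $\mathcal S:=R\setminus\mathfrak m$.

**Lemma 2.1:** *i. $\mathcal S$ is an Ore set in $R$;*

*ii. let $Q$ be the kernel of a map of finitely generated free $R$-modules, suppose that $Q$ embeds into $R^r$, and let $w$ be an endomorphism of $Q$; then $Q/(w-\chi)Q$ is $\mathcal S$-torsion for all but at most $r$ elements $\chi\in K$.*

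Proof: i. This is a standard consequence of the Artin–Rees property of the centrally generated ideal $\mathfrak m$. If $Y'\subseteq Y$ are finitely generated modules, then $Y'/\mathfrak mY'$ is a subquotient of some $Y/\mathfrak m^kY$. So if $Y/\mathfrak mY$ is $B$-torsion, so is $Y'/\mathfrak mY'$. Apply this to $Y=R/Ru$ with $u\in\mathcal S$ and to a cyclic submodule $R/I$. We get $I\not\subseteq\mathfrak m$, which is the left Ore condition. The right one is symmetric.

ii. The ring $R':=\mathcal S^{-1}R$ is noetherian and local, and its residue skew field has a Koszul resolution of length $2$. The second syzygy $Q':=\mathcal S^{-1}Q$ is therefore free, of rank $\le r$. So $w$ has at most $r$ eigenvalues in $K$ on $Q'/\mathfrak mQ'$. For any other $\chi$ we have $Q'=(w-\chi)Q'$ by Nakayama's lemma. ∎

The next lemma would be false if $x$ and $y$ commuted.

**Lemma 2.2:** *For all $\chi\in\mathbb Z_p$ outside a countable set, every $\mathcal S$-torsion element of $X:=R/Rfy_\chi$ maps to zero in $R/Ry_\chi$.*

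Proof: *Step 1:* Put $C_j:=B/(y_\chi B+x^jB)$ for $j\ge1$. We claim that $\mathrm{Ext}^1_B(C_j,B)=0$ for all but finitely many $\chi$.

Since $yx^j=x^j(y+j)$, left multiplication by $y$ is an endomorphism of the torsion right module $B/x^jB$, and $C_j$ is the cokernel of $y-\chi$. Hence $\mathrm{Ext}^1_B(C_j,B)$ embeds into the $\chi$-eigenspace of the induced endomorphism of $\mathrm{Ext}^1_B(B/x^jB,B)$. An endomorphism of a noetherian module has only finitely many eigenvalues in $K$. This proves the claim. We exclude these $\chi$ for all $j$.

*Step 2:* Each $X_k:=\mathfrak m^kX/\mathfrak m^{k+1}X$ is torsion free over $B$.

Since $B[S,T]$ is a domain, $\mathrm{gr}_{\mathfrak m}X=B[S,T]/B[S,T](S+Tx)y_\chi$. This presents $X_k$ as the cokernel of a map $B^k\to B^{k+1}$. The cokernel $X_k^t$ of the transposed map is the right module with generators $e_1,\dots,e_k$ and relations
$$e_1y_\chi=0,\qquad(e_{i+1}+e_ix)y_\chi=0\quad(1\le i<k),\qquad e_kxy_\chi=0 .$$
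We pass to the generators $e'_1:=e_1$ and $e'_{i+1}:=e_{i+1}+e_ix$. The first $k$ relations say that $e_i'y_\chi=0$. Because $x^jy_\chi=(y_\chi-j)x^j$, they imply $e'_ix^jy_\chi=-je_i'x^j$. The last relation thus becomes
$$\sum_{j=1}^k(-1)^jj\,e'_{k+1-j}x^j=0 .$$
Its summands are eigenvectors for right multiplication by $y_\chi$ with distinct eigenvalues, so it is equivalent to the vanishing of each summand. Hence $X^t_k\cong C_1\oplus\dots\oplus C_k$. The kernel of the map from $X_k$ to its $B$-bidual is $\mathrm{Ext}^1_B(X_k^t,B)$, which vanishes by Step 1.

*Step 3:* By Step 2 an $\mathcal S$-torsion element of $X$ lies in $\bigcap_k\mathfrak m^kX$. It remains to see that $R/Ry_\chi$ is $\mathfrak m$-adically separated. Its reduction is the polynomial ring in the basis vectors other than $y$. In this ring $c,q$ is a homogeneous regular sequence, so the ring is free over the subalgebra generated by the reductions of $s$ and $t$. Therefore $R/Ry_\chi$ has an orthonormal basis over the Tate algebra $K\langle s,t\rangle$. Krull's intersection theorem now applies to each coordinate. ∎

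Choose distinct $\chi_1,\chi_2,\ldots\in\mathbb Z_p$ which satisfy Lemma 2.2 at every level. Put $k_n:=n[H:H_n]$ and
$$M:=Ae\oplus N,\qquad N:=\prod_{n\ge n_0}\ \bigoplus_{i=1}^{k_n}(A/Af_n)\,e_{n,i}.$$
At each level almost all $f_n$ are units, so $M$ is a coadmissible $A$-module. We define an $A$-linear endomorphism $w$ of $M$ by letting it act as the scalar $\chi_i$ on the factor with index $(n,i)$, and by
$$w(e):=ye+(e_{n,i})_{n,i}.\tag{2}$$

**Proposition 2.3:** *Let $E$ be a coadmissible $A$-module, and let $Q:=E^\vee$ be equipped with any $A$-linear endomorphism $w$. Then every $A[w]$-linear map $\alpha:Q\to M$ has image in $N$.*

Proof: Choose a map $A^r\to E$ which is surjective at level $n_0$. Its cokernel has no nonzero map to $A$, by Lemma 1.1.ii. Hence $Q\subseteq A^r$. By (1), the $U_n$-module $Q_n$ is the kernel of a map of finitely generated free modules, and it embeds into a free module of rank $r[H:H_n]$. By Lemma 2.1 the module $Q_n/(w-\chi_i)Q_n$ is $\mathcal S$-torsion for at least $(n-r)[H:H_n]$ indices $i\le k_n$.

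For such a pair $(n,i)$ define
$$\theta:M\longrightarrow A/Af_ny_{\chi_i},\qquad e\mapsto1,\quad e_{n,i}\mapsto-y_{\chi_i},$$
with $\theta$ zero on the product of the other factors. Then $\theta\circ(w-\chi_i)=0$. So the image of $\theta\alpha$ in
$$A_n/A_nf_ny_{\chi_i}=\bigoplus_{g\in H/H_n}\delta_g\,(U_n/U_nf_ny_{\chi_i})$$
is $\mathcal S$-torsion. Conjugation by $H$ preserves $\mathcal S$, so Lemma 2.2 applies to each component. If $ae+m$, with $m\in N$, lies in the image of $\alpha$, it follows that $a\in A_ny_{\chi_i}$.

Letting $n$ grow we find that $a\in A_{n_0}(y-\chi_i)$ for infinitely many $i$. Now $A_{n_0}$ has an orthonormal basis as a right module over $K\langle p^{n_0}y\rangle$. Each coordinate of $a$ has infinitely many zeros and hence vanishes. By Lemma 1.1.ii we get $a=0$. ∎

**Theorem 2.4:** *Let $G$ be the group of $L$-points of a connected reductive $L$-group with an anisotropic almost simple factor, and suppose that the center of $G$ is noncompact. For every $K$ there is a module in $\mathcal C_G$ whose image under $\mathbb D$ is not isomorphic in $D(\mathcal M_G)$ to any complex of coadmissible modules. In particular no functor on $D^b(\mathrm{Rep}^a_K(G))$ lifts $\mathbb D$.*

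Proof: Suppose first that $K$ splits $\mathfrak g_1$. Let $Z$ and $G_2$ be the groups of $L$-points of the connected center and of the product of the remaining almost simple factors. The map $Z\times G_1\times G_2\to G$ has finite kernel and open image of finite index. The group $Z$ has a discrete cocompact subgroup $\Lambda\ne1$ which is free abelian. The group $G_2$ has a discrete cocompact subgroup $\Gamma_2$, as does every reductive group over a local field of characteristic zero ([BH] Thm. A). Then $\Gamma:=\Lambda\Gamma_2$ is discrete and cocompact in $G$, and it fixes $c,x,y,\Omega$.

Fix $1\ne z\in\Lambda$. The valuation of a suitable rational character is a locally constant homomorphism $\nu:G\to\mathbb Z$ with $m:=\nu(z)>0$.

Let $P$ be the $D(G)$-module of locally analytic distributions on $G/\Gamma$. The element $z$ acts trivially on $P$, and $c,x,y,\Omega$ act from the right by $D(G)$-linear maps. We may take $H$ so small that it acts freely on $G/\Gamma$. Then $P=\bigoplus_jA\delta_{g_j}$ is free of finite rank over $A$, with $g_1=1$. On the $j$-th summand $f_n$ acts as right multiplication by $\mathrm{Ad}(g_j)f_n$, which tends to $1$. Hence
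$$M':=P\oplus\prod_{n\ge n_0}(P/Pf_n)^{k_n}$$
lies in $\mathcal C_G$. We define $w\in\mathrm{End}_{D(G)}(M')$ as in (2): it is $\chi_i$ on the factor $(n,i)$, and it sends $\mu\in P$ to $\mu y+(\mu)_{n,i}$. The $A[w]$-module $M$ is a direct summand of $M'$.

Embed $K[w]$ into $K[u,u^{-1}]$ by $w\mapsto u^m+u^{-m}$. This is a finite free extension. Put $M'':=M'\otimes_{K[w]}K[u,u^{-1}]$, and multiply the action of each $g\in G$ by $u^{\nu(g)}$. Since $\nu$ vanishes on $H$, we obtain a coadmissible $D(G)$-module. The central element $\delta_z+\delta_z^{-1}$ acts on it as $w$, and $M$ is still a direct summand over $A[w]$.

Let $E^\vee\to M''$ be any map in $\mathcal C_G$. By Proposition 2.3, applied with $w=\delta_z+\delta_z^{-1}$ on $E^\vee$, its composite with the projection $M''\to Ae$ is zero. So its cokernel has codimension $0$. By Lemma 1.2 the module $M''$ has the asserted property.

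For general $K$, construct $M''$ over a finite extension $K'$ which splits $\mathfrak g_1$, and view it over $K$. A map $E^\vee\to M''$ extends $K'$-linearly to $(E\otimes_KK')^\vee$, so the same argument applies. ∎

## 3. Two-sided ideals for $\mathfrak{sl}_2$

For the rest of the paper $G$ is $SL_2(L)$ or $PGL_2(L)$. Let $\mathcal L$ be spanned by a basis $\mathsf h,\mathsf e,\mathsf f$ with
$$[\mathsf h,\mathsf e]=2\mathsf e,\qquad[\mathsf h,\mathsf f]=-2\mathsf f,\qquad[\mathsf e,\mathsf f]=4\mathsf h .$$
The Casimir element is now $\Omega:=(\mathsf h+1)^2+\mathsf{fe}=(\mathsf h-1)^2+\mathsf{ef}$. It acts by $(k+1)^2$ on $W_k:=\mathrm{Sym}^k(K^2)$. For $H$ we take a small principal congruence subgroup of $SL_2(o_L)$ which does not contain $-1$, and we view it as a subgroup of $G$.

Put $T_n:=K\langle p^n\mathsf h,p^{2n}\Omega\rangle$. Put $v_j:=(p^n\mathsf e)^j$ and $v_{-j}:=(p^n\mathsf f)^j$ for $j\ge0$. By looking at the reduction one sees that $U_n$ is the orthogonal completed direct sum of the weight spaces $v_jT_n$ of $\mathrm{ad}\,\mathsf h$.

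For a prime ideal $\mathfrak p\subseteq K[\Omega]$ we write $\bar U_n:=U_n/\mathfrak pU_n$ and $\bar A_n:=A_n/\mathfrak pA_n$. Let $n(\mathfrak p)$ be the first level at which these rings are nonzero.

Suppose that $\mathfrak p$ is maximal with residue field $K'=K(\omega)$, where $\omega$ is the class of $\Omega$. Then $n\ge n(\mathfrak p)$ means $|p^{2n}\omega|\le1$. In that case $\bar U_n$ is the completed sum of the spaces $v_jK'\langle p^n\mathsf h\rangle$, and the maps $\bar U_{n+1}\to\bar U_n$ are injective. The reduction of the $K'$-Banach algebra $\bar U_n$ is the coordinate ring of a quadric $\mathsf h^2+\mathsf{ef}=\mathrm{const}$, which is a domain. So the norm of $\bar U_n$ is multiplicative. Since the unit ball is commutative modulo $p^n$, we have
$$\|ab-ba\|\le|p|^n\|a\|\|b\|\qquad(a,b\in\bar U_n).\tag{3}$$

The following lemma is elementary. For related results on general semisimple Lie algebras see [Stc].

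**Lemma 3.1:** *i. Every nonzero two-sided ideal of $U_n$ contains a nonzero element of $K[\Omega]$;*

*ii. if $\mathfrak p$ is maximal, then $\bar U_n$ has at most one proper nonzero two-sided ideal, and such an ideal has finite codimension;*

*iii. if $\mathfrak P\subseteq A_n$ is a prime ideal of infinite codimension and $\mathfrak p:=\mathfrak P\cap K[\Omega]$, then $\mathfrak P\cap U_n=\mathfrak pU_n$.*

Proof: A two-sided ideal $I$ of $U_n$ or $\bar U_n$ is closed and stable under $\frac12\mathrm{ad}\,\mathsf h$. Polynomials are dense in the continuous functions on $\mathbb Z_p$. So $I$ is stable under the projection onto the weight spaces with index in $j+p^l\mathbb Z$. Letting $l\to\infty$, it is stable under the projection onto the $j$-th weight space. Multiplying by $v_{-j}$ we see that a nonzero $I$ contains a nonzero element of weight zero.

i. Let $V$ be the zero set of $I\cap T_n$ in the bidisc with coordinates $(\mathsf h,\Omega)$. For $u\in T_n$ we have
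$$\mathsf fu\mathsf e=(\Omega-(\mathsf h+1)^2)\,u(\mathsf h+2,\Omega),\qquad\mathsf eu\mathsf f=(\Omega-(\mathsf h-1)^2)\,u(\mathsf h-2,\Omega).$$
Suppose that the fiber of $V$ over $\Omega=\omega$ is finite and nonempty. Take a maximal string $a,a+2,\dots,a+2k$ in it. The two formulas give $\omega=(a+2k+1)^2=(a-1)^2$, whence $\omega=(k+1)^2$. Only finitely many fibers are infinite. So $\Omega$ takes countably many values on $V$, and is therefore constant on each irreducible component. The Nullstellensatz gives the assertion.

ii. By Weierstrass preparation a nonzero $I$ contains a nonzero polynomial in $\mathsf h$. So only finitely many weight spaces survive in $\bar U_n/I$, and each is finite dimensional. Thus $\bar U_n/I$ is a finite dimensional quotient of $U(\mathfrak g_K)$. It is semisimple by Weyl's theorem, and $\mathfrak p$ kills at most one $W_k$. Hence every proper nonzero ideal is maximal. Two distinct such ideals would have zero intersection, which is impossible in a domain.

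iii. This follows from i. and ii., since $A_n$ is finite over $U_n$. ∎

**Proposition 3.2:** *For every prime ideal $\mathfrak p\subseteq K[\Omega]$ and $n\ge n(\mathfrak p)$, the map $A/\mathfrak pA\to\bar A_n$ is injective.*

Proof: For $\mathfrak p=0$ this is Lemma 1.1.ii, so let $\mathfrak p$ be maximal. Fix $l\ge n$. It suffices to show that, for large $m$, the kernel $\mathfrak a$ of $\bar A_m\to\bar A_n$ maps to zero in $\bar A_l$. Let $J$ be the smallest nonzero two-sided ideal of $\bar U_m$. Then $J\bar A_m=\bigoplus_{g\in H/H_m}J\delta_g$ is a direct sum of simple $\bar U_m$-bimodules.

Suppose that $\phi:J\to J\delta_g$ is an isomorphism of bimodules. Write $\phi(a)=b\delta_g$ for some $a\ne0$. Computing $\phi(aua)$ in two ways gives $aub=b\,{}^gu\,{}^ga$ for all $u\in\bar U_m$. In particular $ab=b\,{}^ga$, and therefore
$$(u-{}^gu)\,ab=[u,a]\,b-[{}^gu,b]\,{}^ga .$$
By (3) we get $\|u-{}^gu\|\le|p|^m\|u\|$. Hence $\mathrm{Ad}(g)\equiv1$ modulo $p^m$ on $\mathcal L$. Since $\mathrm{Ad}$ is injective on the compact group $H$, this forces $g\in H_l$ once $m$ is large.

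For such $m$, an isomorphism $J\delta_g\cong J\delta_{g'}$ implies $g'g^{-1}\in H_l$. So each isotypic component of $J\bar A_m$ maps into a single summand $\bar U_l\delta_g$ of $\bar A_l$. On such a summand the map to $\bar A_n$ is injective. The sub-bimodule $J\mathfrak a$ is the sum of its isotypic components, and these lie in $\mathfrak a$. Hence $J\mathfrak a$ maps to zero in $\bar A_l$. As $\bar A_l$ is free over the domain $\bar U_l\supseteq J$, so does $\mathfrak a$. ∎

**Corollary 3.3:** *Let $X$ be a coadmissible $A$-module which is killed by $\mathfrak p$ and vanishes at level $n(\mathfrak p)$. Then $X_n$ is a torsion $\bar U_n$-module for every $n\ge n(\mathfrak p)$.*

Proof: By the proposition $\mathrm{Hom}_A(X,A/\mathfrak pA)=0$. The algebra $A/\mathfrak pA$ is Fréchet–Stein ([ST1] Prop. 3.7), and formula (1) for this algebra gives $\mathrm{Hom}_{\bar U_n}(X_n,\bar U_n)=0$. ∎

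## 4. Finite generation

Let $R$ be a left and right noetherian ring and $Y$ a finitely generated $R$-module. For a prime ideal $\mathfrak P$ let $Q_{\mathfrak P}$ be the Goldie quotient ring of $R/\mathfrak P$, and put
$$\rho_{\mathfrak P}(Y):=\mathrm{length}(Q_{\mathfrak P}\otimes_RY)/\mathrm{length}(Q_{\mathfrak P}).$$
We need two theorems of Stafford ([Sta]; for the second see also [Goo]).

(S1) If $R$ has Krull dimension $\le e$, and $r$ is an integer with $\rho_{\mathfrak P}(Y)\le r$ for all $\mathfrak P$, then $Y$ is generated by $r+e+1$ elements.

(S2) For every prime $\mathfrak Q$ and $\varepsilon>0$ there is an ideal $\mathfrak b\supsetneq\mathfrak Q$ such that $|\rho_{\mathfrak P}(Y)-\rho_{\mathfrak Q}(Y)|<\varepsilon$ for all primes $\mathfrak P\supseteq\mathfrak Q$ which do not contain $\mathfrak b$.

The commutative analogue of the next lemma is well known (cf. [KPX] §2.1).

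**Lemma 4.1:** *Let $M$ be a coadmissible $A$-module. If the numbers $\rho_{\mathfrak P}(M_n)$ are bounded independently of $n$ and $\mathfrak P$, then $M$ is finitely generated.*

Proof: By (S1) there is an $r$ such that every $M_n$ has a generating $r$-tuple $\mathbf x$. Let $O_n\subseteq M_n^{2r}$ be the orbit of $(\mathbf x,0)$ under the group generated by the elementary matrices over $A_n$. It does not depend on $\mathbf x$, because
$$(\mathbf x,0)\sim(\mathbf x,\mathbf x')\sim(0,\mathbf x')\sim(\mathbf x',\mathbf x')\sim(\mathbf x',0)$$
for any other generating tuple $\mathbf x'$. So $O_{n+1}$ maps into $O_n$. The image is dense since $A_{n+1}\to A_n$ has dense image.

The generating tuples form an open subset of $M_n^{2r}$. We may thus choose inductively $\mathbf v_n\in O_n$ and $\varepsilon_n>0$ with two properties: all tuples within distance $\varepsilon_n$ of $\mathbf v_n$ generate $M_n$, and $\mathbf v_{n+1}-\mathbf v_n$ has norm $\le2^{-n}\varepsilon_l$ in $M_l^{2r}$ for all $l\le n$. The limit of the $\mathbf v_n$ lies in $M^{2r}$ and generates every $M_l$. Hence it generates $M$. ∎

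Let $\mathcal F$ be the multiplicative set of entire power series in $\Omega$ over $K$ which have no zero in the closed unit disc. Its elements are central in $D(G)$. We call a coadmissible module $M$

– *remote* if $FM=0$ for some $F\in\mathcal F$;

– *locally finite* if every $M_n$ is finite dimensional;

– *negligible* if $FM$ is locally finite for some $F\in\mathcal F$.

Each condition defines a Serre subcategory. Elements of $\mathcal F$ act bijectively on locally finite modules, because the eigenvalues of $\Omega$ on them are integers. So a negligible module is the direct sum of a remote and a locally finite one.

A locally finite module has codimension $\ge3$. Indeed, $M_n=U_n\otimes_{U(\mathfrak g_K)}M_n$ by density, so this follows from (1), flatness, and the same fact over $U(\mathfrak g_K)$. Hence a negligible module $N$ has codimension $\ge1$, and $h^a(\mathbb DN)$ is remote for $a\le2$.

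**Lemma 4.2:** *Let $M$ be a coadmissible $A$-module.*

*i. There are $F\in\mathcal F$ and $r$ such that $\rho_{\mathfrak P}((FM)_n)\le r$ for all $n$ and all primes $\mathfrak P\subseteq A_n$ of infinite codimension;*

*ii. if $M$ is killed by a power of a maximal ideal $\mathfrak p\subseteq K[\Omega]$ which meets $\mathcal F$, then $M$ is finitely generated.*

Proof: Let $\mathfrak P\subseteq A_n$ have infinite codimension and put $\mathfrak p:=\mathfrak P\cap K[\Omega]$. The localization of $\bar A_n$ at $\bar U_n\setminus\{0\}$ is a crossed product of a skew field with a finite group, hence semisimple. By Lemma 3.1.iii the ring $Q_{\mathfrak P}$ is one of its simple factors. So $\rho_{\mathfrak P}$ is additive on $\bar A_n$-modules and vanishes on those which are $\bar U_n$-torsion.

i. For each maximal $\mathfrak p$ with $n(\mathfrak p)>n_0$, let $k(\mathfrak p)\ge 0$ be the least integer such that $\mathfrak p^{k(\mathfrak p)}$ kills the $\mathfrak p$-power torsion of $M_{n(\mathfrak p)}$. Each $M_n$ is noetherian, so only finitely many $\mathfrak p$ with a given $n(\mathfrak p)$ have $k(\mathfrak p)>0$. Hence there is an $F\in\mathcal F$ with divisor $\sum k(\mathfrak p)\mathfrak p$. Put $M':=FM$. Choose a map $A^r\to M'$ which is surjective at level $n_0$, and let $X$ be its cokernel.

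Let $\mathfrak P$ and $\mathfrak p$ be as above. If $n(\mathfrak p)=n_0$, Corollary 3.3 applied to $X/\mathfrak pX$ gives $\rho_{\mathfrak P}(X_n)=0$. Hence $\rho_{\mathfrak P}(M'_n)\le r$.

If $n(\mathfrak p)>n_0$, consider the function
$$\epsilon(Y):=\rho_{\mathfrak P}(Y/\mathfrak pY)-\rho_{\mathfrak P}(Y[\mathfrak p])$$
on finitely generated $A_n$-modules. It is additive and vanishes on $\mathfrak p$-power torsion modules, so it is nonnegative. It also vanishes on $U_n$-torsion modules. To see this we may assume $Y[\mathfrak p]=0$, and then every element of $Y$ is killed by an element of $U_n\setminus\mathfrak pU_n$. By Corollary 3.3 for the zero ideal, $X_n$ is $U_n$-torsion. Therefore $\epsilon(M'_n)\le\epsilon(A_n^r)=r$. Finally, $M'[\mathfrak p]$ vanishes at level $n(\mathfrak p)$ by the choice of $F$. Corollary 3.3 thus gives $\epsilon(M'_n)=\rho_{\mathfrak P}(M'_n)$.

ii. Only primes $\mathfrak P\supseteq\mathfrak p$ matter, and these have infinite codimension. Choose $A^r\to M$ surjective at level $n(\mathfrak p)$. As in the first case above, $\rho_{\mathfrak P}(M_n)\le r$. Now apply Lemma 4.1. ∎

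For the primes of finite codimension we need smooth representation theory. Let $\Gamma(j)\subseteq GL_2(o_L)$ be the principal congruence subgroup of level $j\ge1$, and $\Gamma_j:=\Gamma(j)\cap SL_2(L)$. By [Ber] Cor. 3.9, the smooth representations of $SL_2(L)$ generated by their $\Gamma_j$-invariants form a direct factor of the category of all smooth representations. Thus $\pi=\pi^{\le j}\oplus\pi^{>j}$, where $\pi^{>j}$ has no nonzero $\Gamma_j$-invariants and every nonzero subquotient of $\pi^{\le j}$ has some. This is compatible with extension of scalars.

**Lemma 4.3:** *Given $j$ and $\varepsilon>0$, there is an $n'$ such that*
$$\dim\mathrm{Hom}_H(\sigma,\pi^{\le j})\le\varepsilon\cdot\dim\sigma\cdot\dim\pi^{\Gamma_j}$$
*for all admissible smooth representations $\pi$ of $SL_2(L)$ and all irreducible smooth representations $\sigma$ of $H$ which are nontrivial on $H_{n'}$.*

Proof: We may extend scalars to $\bar K\cong\mathbb C$. The length of $\pi^{\le j}$ is at most $\dim\pi^{\Gamma_j}$. So it suffices to prove $\dim\mathrm{Hom}_H(\sigma,\pi)\le\varepsilon\dim\sigma$ for irreducible $\pi$ with $\pi^{\Gamma_j}\ne0$. We may assume that $\pi$ is infinite dimensional. It is contained in an irreducible representation $\Pi$ of $GL_2(L)$. A diagonal conjugate of $\Gamma_j$ is normal in $\Gamma_0(2j)$ with abelian quotient, so after a twist $\Pi$ has conductor $\le2j$.

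Let $m\ge2j$. By [Cas] Thm. 1, the $GL_2(o_L)$-stable complement of $\Pi^{\Gamma(m)}$ is $\bigoplus_{i>m}u_i$. Here $u_i$ is irreducible of dimension $q_L^{i-2}(q_L^2-1)$, and $q_L$ is the cardinality of the residue field of $L$. If $H_{n'}\subseteq\Gamma(m)$, Frobenius reciprocity gives
$$\dim\mathrm{Hom}_H(\sigma,\Pi)\le[GL_2(o_L):o_L^\times H]\cdot\dim\sigma/\dim u_{m+1}.$$
It remains to take $m$ large. ∎

**Proposition 4.4:** *Every $M\in\mathcal C_G$ has a subobject which is finitely generated over $A$ and has negligible quotient.*

Proof: The image of $SL_2(L)$ is normal of finite index in $PGL_2(L)$. By taking a finite sum of translates we reduce to $G=SL_2(L)$. By Lemma 4.2.i we may replace $M$ by $FM$ and assume that $\rho_{\mathfrak P}(M_n)\le r$ for all $n$ and all $\mathfrak P$ of infinite codimension.

*Step 1:* For each $n$, only finitely many primes of $A_n$ satisfy $\rho_{\mathfrak P}(M_n)>r+1$.

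Otherwise let $\mathfrak Q$ be maximal among the ideals contained in infinitely many such primes. Then $\mathfrak Q$ is prime and has infinite codimension, so $\rho_{\mathfrak Q}(M_n)\le r$. By (S2) all these primes above $\mathfrak Q$ contain a strictly larger ideal. This contradicts maximality.

*Step 2:* Let $V$ be the admissible representation dual to $M$, and put $\pi_k:=\mathrm{Hom}_{\mathfrak g}(W_k,V)$. This is a smooth representation of $G$. By Weyl's theorem, the finite dimensional simple $A_n$-modules are the duals of the $W_k\otimes\sigma$ with $\sigma$ an irreducible representation of $H/H_n$. The annihilator $\mathfrak P$ of such a module satisfies
$$\rho_{\mathfrak P}(M_n)=\frac{\dim\mathrm{Hom}_H(\sigma,\pi_k)}{(k+1)\dim\sigma}.$$
In particular $\pi_k$ is admissible. Consider the inequality
$$\dim\mathrm{Hom}_H(\sigma,\pi)\le(r+1)(k+1)\dim\sigma.\tag{4}$$
By Step 1, for fixed $n$ and almost all $k$, it holds for $\pi=\pi_k$ and all $\sigma$ trivial on $H_n$.

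Fix $j$, and choose $n$ with $H_n\subseteq\Gamma_j$. Taking for $\sigma$ the regular representation of $H/H_n$, we get $\dim\pi_k^{\Gamma_j}\le(r+1)(k+1)[H:H_n]$ for almost all $k$. Let $n'$ be given by Lemma 4.3 for $\varepsilon=[H:H_n]^{-1}$. That lemma handles the irreducible $\sigma$ which are nontrivial on $H_{n'}$, and Step 1 at level $n'$ handles the others. So there is a $k_j$ such that (4) holds for $\pi=\pi_k^{\le j}$, all $k\ge k_j$, and all irreducible smooth $\sigma$.

*Step 3:* We may assume $k_1<k_2<\cdots$. Put $\tau_k:=\pi_k$ for $k<k_1$, and $\tau_k:=\pi_k^{>j}$ for $k_j\le k<k_{j+1}$. For each $n$ almost all $\tau_k^{H_n}$ vanish. Hence $V_0:=\bigoplus_kW_k\otimes\tau_k$ is an admissible representation with locally finite dual. It injects into $V$, so it is a closed subrepresentation. Let $M'\subseteq M$ be the dual of $V/V_0$.

Whitehead's lemma gives $\mathrm{Hom}_{\mathfrak g}(W_k,V/V_0)=\pi_k/\tau_k$. So $\rho_{\mathfrak P}(M'_n)\le r+1$ for all $\mathfrak P$ of finite codimension. If $\mathfrak P$ has infinite codimension, the map $M'_n/\mathfrak PM'_n\to M_n/\mathfrak PM_n$ has finite dimensional, hence torsion, kernel and cokernel. So $\rho_{\mathfrak P}(M_n')\le r$ in that case. By Lemma 4.1 the module $M'$ is finitely generated. ∎

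## 5. The tree

The action on the tree of $SL_2(L)$, subdivided in the case of $PGL_2(L)$, presents $G$ as an amalgam $G_0*_IG_1$ of compact open subgroups ([Ser] II.1). We may assume $H\subseteq I$. We call an object of $\mathcal C_G$ *$A$-free* if it is free of finite rank over $A$. For a bounded complex $Y$ of such objects, $\mathbb DY$ is the termwise dual $Y^\vee$, whose terms are again $A$-free. From now on $\mathrm{Ext}$ without a subscript is formed in $\mathcal M_G$.

**Lemma 5.1:** *If $P$ is $A$-free then $\mathrm{Ext}^i(P,\cdot)=0$ for $i\ge2$. Consequently, for $Z\in\mathcal T_G$, every map $P\to h^a(Z)$ lifts to a morphism $P[-a]\to Z$.*

Proof: Tensoring the chain complex of the tree with $P$ gives the exact sequence
$$0\to D(G)\otimes_{D(I)}P\to\bigoplus_{v=0,1}D(G)\otimes_{D(G_v)}P\to P\to0 .$$
By averaging, $P$ is projective over $D(I)$ and over $D(G_v)$. So this is a projective resolution. The obstruction to the lifting lies in $\mathrm{Hom}(P[-a],(\tau^{<a}Z)[1])$, which vanishes by the first assertion. ∎

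**Lemma 5.2:** *If $M\in\mathcal C_G$ is finitely generated over $A$, then it is a quotient of an $A$-free object.*

Proof: For $v=0,1$ choose surjections $\phi_v:E_v\to M$ from finitely generated free $D(G_v)$-modules which have the same rank over $D(I)$. The maps $(\phi_0,0)$, $(\phi_0,\phi_1)$ and $(0,\phi_1)$ from $E_0\oplus E_1$ to $M$ differ by elementary $D(I)$-linear automorphisms. Hence there is a $D(I)$-linear isomorphism $E_0^2\cong E_1^2$ which identifies $(\phi_0,0)$ with $(0,\phi_1)$.

So $P:=E_0^2$ carries actions of $D(G_0)$ and $D(G_1)$ which agree on $D(I)$. In particular $G$ acts on $P$. This action defines a $D(G)$-module structure provided that, for each $g\in G$, we have $g\lambda g^{-1}={}^g\lambda$ on $P$ for all distributions $\lambda$ supported near $1$. That condition holds for $g\in G_0\cup G_1$ and is stable under products. The surjection $P\to M$ is then $D(G)$-linear. ∎

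**Proposition 5.3:** *i. Every $M\in\mathcal C_G$ receives a map with negligible cokernel from an $A$-free object;*

*ii. for $X\in\mathcal T_G$ and $a\in\mathbb Z$ there are a bounded complex $Y$ of $A$-free objects in degrees $\ge a$ and a morphism $Y\to X$ whose cone has negligible cohomology in all degrees $\ge a$; if $X$ has cohomology in degrees $\le b$, then $Y$ can be taken in degrees $\le b$.*

Proof: i. Combine Proposition 4.4 and Lemma 5.2.

ii. We use descending induction on $a$, starting with $Y=0$ for $a>b$. Let $Y\to X$ be a solution for $a+1$, with cone $Z$. Choose $P\to h^a(Z)$ as in i., and lift it to $P[-a]\to Z$. The composite $P[-a]\to Y[1]$ is a module map $P\to h^{a+1}(Y)\subseteq Y^{a+1}$. Use it to adjoin $P$ to $Y$ in degree $a$. By the octahedral axiom the new complex has a morphism to $X$ whose cone is the cone of $P[-a]\to Z$. This cone has the required property. ∎

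## 6. Lifting the duality

We give $D^b(\mathcal C_G)$ and $\mathcal T_G$ their usual structure of stable $\infty$-categories. The functors $\Phi$ and $\mathbb D$ are exact for this structure. For $X,Y\in D^b(\mathcal C_G)$ let $\Delta(X,Y)$ be the cone of
$$R\mathrm{Hom}_{D^b(\mathcal C_G)}(X,Y)\longrightarrow R\mathrm{Hom}_{\mathcal T_G}(\Phi X,\Phi Y).$$
We call $Y$ *$i$-good* if $h^j\Delta(N,Y)=0$ for all $N\in\mathcal C_G$ and all $j\le i$. In that case $h^j\Delta(X,Y)=0$ for $j\le i-b$ whenever $X$ has cohomology in degrees $\le b$. For modules $N,M$ we write $\varphi^j:\mathrm{Ext}^j_{\mathcal C_G}(N,M)\to\mathrm{Ext}^j(N,M)$ for the comparison map.

**Lemma 6.1:** *Let $M\in\mathcal C_G$. If $\varphi^j$ is surjective for all $N$ and all $j\le i$, then $M$ is $i$-good. In particular every $M$ is $1$-good.*

Proof: We show by induction that $\varphi^j$ is injective for $j\le i+1$. Let $\eta\in\ker\varphi^j$ with $j\ge1$. Being a Yoneda class, $\eta$ is the boundary of some $\zeta\in\mathrm{Ext}^{j-1}_{\mathcal C_G}(N'',M)$ for an exact sequence $0\to N''\to N'\to N\to0$ in $\mathcal C_G$. The class $\varphi^{j-1}(\zeta)$ extends to $N'$. As $\varphi^{j-1}$ is bijective for $N'$ and $N''$, so does $\zeta$. Hence $\eta=0$. The last assertion holds because $\mathcal C_G$ is closed under extensions in $\mathcal M_G$. ∎

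**Lemma 6.2:** *If $M$ is remote, then $\Delta(N,M)=0$ for all $N\in\mathcal C_G$.*

Proof: Suppose first that one $F\in\mathcal F$ kills both $N$ and $M$. Up to a constant, $F=\prod_{\mathfrak p}q_{\mathfrak p}$, where the polynomial $q_{\mathfrak p}$ generates a power of the maximal ideal $\mathfrak p$. At each level almost all $q_{\mathfrak p}$ are units. So $N=\prod N_{\mathfrak p}$ and $M=\prod M_{\mathfrak p}$, with factors killed by $q_{\mathfrak p}$, and
$$\mathrm{Ext}^i(N,M)=\prod_{\mathfrak p}\mathrm{Ext}^i(N_{\mathfrak p},M_{\mathfrak p}).$$
By Lemmas 4.2.ii and 5.2 each $N_{\mathfrak p}$ is a quotient of an $A$-free object $P_{\mathfrak p}$.

Let $i\ge2$. By Lemma 5.1 every class in $\mathrm{Ext}^i(P_{\mathfrak p}/q_{\mathfrak p}P_{\mathfrak p},M_{\mathfrak p})$ is the boundary of some $\eta\in\mathrm{Ext}^{i-1}(P_{\mathfrak p},M_{\mathfrak p})$. Its pull back to $P_{\mathfrak p}/q_{\mathfrak p}^2P_{\mathfrak p}$ is the boundary of $q_{\mathfrak p}\eta=0$. So the remote module $\prod P_{\mathfrak p}/q^2_{\mathfrak p}P_{\mathfrak p}$ maps onto $N$ and kills $\mathrm{Ext}^i(N,M)$. By induction, every class of positive degree between remote modules is a Yoneda extension with remote terms. It is therefore killed by an embedding of $M$ into a remote module.

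Now let $N$ be arbitrary, let $FM=0$, and let $\xi\in\mathrm{Ext}^i(N,M)$ with $i\ge2$. Then $\xi$ factors through the cone of $F:N\to N$. This cone has remote cohomology, in degrees $-1$ and $0$. Applying the previous paragraph twice, we find an embedding $M\to M'$ into a remote module which kills $\xi$. So $\xi$ is the boundary of a class in $\mathrm{Ext}^{i-1}(N,M'/M)$. By induction all $\varphi^i$ are surjective, and Lemma 6.1 applies. ∎

**Proposition 6.3:** *i. If $M\in\mathcal C_G$ has no nonzero subobject of codimension $\ge2$, then $M$ is $2$-good;*

*ii. every $A$-free object $M$ is $3$-good.*

Proof: Let $\xi\in\mathrm{Ext}^i(N,M)$, with $i=2$ in the first case and $i=3$ in the second. By Lemma 6.1 it suffices to show that $\xi$ lies in the image of $\varphi^i$; note that i. applies to $A$-free objects. Let $X$ be the fiber of the dual morphism $\mathbb DM\to(\mathbb DN)[i]$.

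i. Choose $Y\to X$ as in Proposition 5.3.ii with $a=0$, and let $Z$ be the cone of the composite $Y\to\mathbb DM$. The dual morphism $M\to Y^\vee$ kills $\xi$. As $Y^\vee$ lies in degrees $\le0$, the module map $u:M\to h^0(Y^\vee)$ also kills $\xi$. Its kernel $M_0$ is a quotient of $h^0(\mathbb DZ)$.

Consider the modules $T$ such that $FT$ has codimension $\ge2$ for some $F\in\mathcal F$. They form a Serre subcategory which contains the negligible modules. It is stable under each $h^a\mathbb D$, because multiplication by $F$ on $h^a(\mathbb DT)$ factors through $h^a(\mathbb D(FT))$. Now $Z$ is an extension of $(\mathbb DN)[2]$ by the cone of $Y\to X$. So this subcategory contains $h^j(Z)$ for all $j\ge0$. By (D3) it contains $M_0$. The hypothesis on $M$ then shows that $M_0$ is remote.

The functor $h^2\Delta(N,\cdot)$ is left exact by Lemma 6.1. The class of $\xi$ in $h^2\Delta(N,M)$ is killed by $u$, so it comes from $h^2\Delta(N,M_0)$. This group vanishes by Lemma 6.2. Hence $\xi$ lies in the image of $\varphi^2$.

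ii. Choose an $A$-free $P$ and a map $P\to h^0(X)$ with negligible cokernel, and lift it to $P\to X$. The composite $P\to M^\vee$ has a cokernel of codimension $\ge1$. So its dual $M\to P^\vee$ is injective, and it kills $\xi$. Thus $\xi$ is the boundary of a class in $\mathrm{Ext}^2(N,P^\vee/M)$. The module $P^\vee/M$ has a free resolution of length one over $A$, hence no nonzero subobject of codimension $\ge2$. Now apply i. ∎

**Proposition 6.4:** *For every $M\in\mathcal C_G$ the object $\mathbb DM$ lies in the essential image of $\Phi$.*

Proof: Choose $Y\to M$ as in Proposition 5.3.ii, with $Y$ in degrees $-2,-1,0$, and let $Z$ be its cone. We have the triangle
$$\mathbb DZ\longrightarrow\mathbb DM\longrightarrow Y^\vee\longrightarrow(\mathbb DZ)[1].$$
It shows that $\mathbb DZ$ has cohomology in degrees $\le3$. The modules $h^j(Z)$ are negligible for $j\ge-2$. So $h^j(\mathbb DZ)$ is remote for $j\le2$, by (D3).

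By Lemma 6.2, every morphism $\Phi X\to\Phi X'$ lifts if $X'$ has remote cohomology. Hence the truncations $\tau^{\le j}\mathbb DZ$, for $j\le3$, lift one after the other. We obtain $Z'\in D^b(\mathcal C_G)$ with $\Phi Z'\cong\mathbb DZ$. By Lemmas 6.1 and 6.2 the object $Z'[1]$ is $3$-good. Since $Y^\vee$ lies in degrees $\le2$, the morphism $Y^\vee\to(\mathbb DZ)[1]$ lifts. The fiber of a lift maps to $\mathbb DM$ under $\Phi$. ∎

**Proposition 6.5:** *Let $X,Y\in D^b(\mathcal C_G)$ be such that $\Phi X$ and $\Phi Y$ are duals of objects of $\mathcal C_G$. Then $\mathrm{Hom}(X,Y[j])\to\mathrm{Hom}(\Phi X,\Phi Y[j])$ is bijective for all $j\le0$.*

Proof: Both complexes have cohomology in degrees $0,\dots,3$. So it suffices to show that $Y$ is $3$-good. Write $\Phi Y=\mathbb DM$, and choose $P\to M$ as in Proposition 5.3.i. The dual morphism $\Phi Y\to P^\vee$ is injective on $h^0$. It lifts to $Y\to P^\vee$ because $P^\vee$ is $3$-good. The fiber $Y_1$ of this lift has cohomology in degrees $1,2,3$.

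Let $T\in\mathcal C_G$ have codimension $\ge2$. Then $\mathrm{Hom}(T,P^\vee)=0$, and therefore
$$\mathrm{Hom}(T,h^1(Y_1))=\mathrm{Hom}(T,\Phi Y_1[1])\subseteq\mathrm{Hom}(T,(\mathbb DM)[1])=\mathrm{Hom}(M,(\mathbb DT)[1])=0 .$$
By Proposition 6.3.i the object $h^1(Y_1)[-1]$ is $3$-good. The same holds for $h^2(Y_1)[-2]$ and $h^3(Y_1)[-3]$ by Lemma 6.1. So $Y_1$, and with it $Y$, is $3$-good. ∎

**Theorem 6.6:** *Let $G$ be $SL_2(L)$ or $PGL_2(L)$. There is an exact anti-involution $\widetilde{\mathbb D}$ of $D^b(\mathcal C_G)$, and hence of $D^b(\mathrm{Rep}^a_K(G))$, with natural isomorphisms*

*i. $\Phi\circ\widetilde{\mathbb D}\cong\mathbb D\circ\Phi$;*

*ii. $\widetilde{\mathbb D}(V^*)\cong\widetilde V^*[-3]$ for $V$ in the bounded derived category of admissible smooth representations.*

*Thus both squares of the diagram at the end of [ST2] §4 commute. As an exact functor of stable $\infty$-categories, $\widetilde{\mathbb D}$ is determined up to equivalence by i.*

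Proof: We use the universal property of the bounded derived category of an essentially small abelian category $\mathcal A$ ([BCKW] §7.4). For a stable $\infty$-category $\mathcal E$, restriction identifies the exact functors $D^b(\mathcal A)\to\mathcal E$ with the functors $\mathcal A\to\mathcal E$ which preserve finite sums and send short exact sequences to fiber sequences.

Let $\mathcal P\subseteq\mathcal T_G$ be the essential image of $\mathcal C_G$ under $\mathbb D$, and let $\widetilde{\mathcal P}\subseteq D^b(\mathcal C_G)$ be its preimage under $\Phi$. The functor $\Phi:\widetilde{\mathcal P}\to\mathcal P$ is essentially surjective by Proposition 6.4. It induces equivalences of mapping spaces by Proposition 6.5. Hence there is an essentially unique functor
$$\Psi:\mathcal C_G^{op}\longrightarrow D^b(\mathcal C_G)\qquad\text{with}\qquad\Phi\Psi\simeq\mathbb D|_{\mathcal C_G}.$$
Since $\Phi$ is exact and conservative, $\Psi$ preserves finite sums and sends short exact sequences to fiber sequences. So it extends uniquely to an exact contravariant functor $\widetilde{\mathbb D}$ on $D^b(\mathcal C_G)$. The universal property also gives i. and the uniqueness.

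By i. and (D1) we have $\Phi\widetilde{\mathbb D}^2\cong\Phi$. So $\widetilde{\mathbb D}^2$ preserves $\mathcal C_G$ and is isomorphic to the identity there. By the universal property it is isomorphic to the identity on $D^b(\mathcal C_G)$.

Similarly, on the abelian category of admissible smooth representations the functors $V\mapsto\widetilde{\mathbb D}(V^*)[3]$ and $V\mapsto\widetilde V^*$ take values in $\mathcal C_G$. They are isomorphic by i. and (D1). A last application of the universal property gives ii. ∎
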